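# Universal collapse of the fractal dimension in stochastic growth with long-range attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixing ballistic aggregation (BA) or diffusion-limited aggregation (DLA) with a fraction $p$ of long-range attracted, or mean-field (MF), particles turns branched clusters into needle-like ones. This change has been described by a universal dimensionality function that decreases continuously with $p$. Here we determine the infinite-size limit and prove that the transition takes place at $p=0$. For every $p>0$, a planar BA-MF cluster of $N$ particles almost surely has radius of gyration $N$, up to logarithmic factors, so its dimension is exactly one. For DLA-MF the same growth law holds with positive probability, so the dimension obtained from the ensemble-averaged radius is also exactly one. In any embedding dimension $d$, and whatever rule the non-MF particles follow, the dimension is almost surely at most $(d+1)/2$. The case $p=1$ solves an open problem of Burdzy and settles the growth exponent in a question of Steinerberger.

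## Introduction

Electrodeposits, mineral dendrites and microbial colonies owe their shapes to a competition between random transport and forces that favour protruding tips. Particle-aggregation models reduce this competition to a few rules [1,2]. The outcome is usually summarized by the dimension $D$ in the scaling $R_g\sim N^{1/D}$ of the radius of gyration.

Nicolás-Carlock, Carrillo-Estrada and Dossetti [3] introduced a simple setting in which to study it. Each particle follows MF dynamics with probability $p$, and BA or DLA dynamics otherwise. The dimensions they measured on clusters of $10^5$ particles collapse onto the curves

$$D=1+(D_0-1)e^{-\Phi},\qquad D=\frac{D_0+\Phi}{1+\Phi}, \tag{1}$$

for the density correlation and the radius of gyration, respectively. Here $D_0$ is the dimension at $p=0$, and $\Phi$ is proportional to a fitted power of $p$. They proposed that these curves hold in any embedding dimension, while noting that the measured exponents depend on scale. A later study of angular correlations placed the complete collapse to linear structures at $p\approx0.24$ for BA-MF and $p\approx0.29$ for DLA-MF [4]. These descriptions rest on fits at finite size.

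Rigorous results are scarce even at $p=1$. The pure MF model is the limiting case of Steinerberger's gradient flow aggregation, and he asked whether its growth can be proved to be linear [5, Problem 6]. Burdzy analysed a diffusion approximation for its forks and listed as open any lower bound on the diameter better than $N^{1/2}$ [6, Problem 2.2(v)]. Kesten's theorem for DLA [7], and its extensions to dielectric breakdown [8] and lattice BA [9], bound the radius from above. To prove a collapse one needs bounds from below. We obtain them in this Article.

## The model

Particles have unit diameter and are identified with their centres. The seed is $x_0=0$. At time $t=1,2,\dots$ the particle $x_t$ is bonded, at unit distance, to an earlier particle called its parent.

With probability $p$, independently of the past, the arrival follows MF dynamics, and we call it a *hit*. A unit vector $\theta_t$ is drawn uniformly, the parent $y_t$ is the particle that maximizes $x\cdot\theta_t$, and $x_t=y_t+\theta_t$. Otherwise the arrival follows a *background* rule. In BA it comes along an isotropic uniform random line that meets the cluster, and in DLA along a Brownian path. All particles are launched from infinity.

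Let $K_t$ be the convex hull of the cluster and $L_t$ its diameter. Its support function and half mean width are

$$h_t(\theta)=\max_{i\le t}x_i\cdot\theta,\qquad W_t=\int h_t(\theta)\,d\theta,$$

where $d\theta$ is normalized to one. The quantities $W_t$ and $L_t$ agree up to factors depending only on $d$, and $0\le W_t-W_{t-1}\le1$. We write $R_g(N)$ for the root-mean-square distance of $x_0,\dots,x_N$ from their centre of mass. The dimension is $D=\lim \log N/\log R_g(N)$, and upper bounds on $D$ refer to the upper limit.

We say that a planar background has *exponent* $\gamma$ if, given the past, every particle $x$ satisfies

$$\Pr(\text{arrival } t+1 \text{ is a background particle with parent } x)\le C L_t^{-\gamma}. \tag{2}$$

BA has exponent $1$ and DLA has exponent $1/2$ (see Methods). No other property of these models will be used.

## Results and discussion

### DLA-MF and BA-MF transitions

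The first result needs no assumption on the background and holds at finite size.

**Theorem 1.** *For each $d\ge2$ there are constants $c,C>0$ such that, for every background and every $p\in(0,1]$,*

$$L_N\ge c\,(pN)^{2/(d+1)},\qquad R_g(N)\ge c\sqrt p\;L_{\lfloor N/2\rfloor}, \tag{3}$$

*with probability at least $1-C\exp[-c(pN)^{2/(d+1)}]$. In particular, $D\le(d+1)/2$ almost surely.*

In the plane this gives $D\le3/2$ for arbitrarily small $p$. That is below the accepted values $D_0=2$ for BA and $D_0\approx1.71$ for DLA, which equation (1) approaches as $p\to0$. It also shows that a scaling $L_N\sim N^{1/D_0}$ cannot persist beyond a size of order $p^{-2D_0/(2D_0-3)}$, which is $p^{-4}$ for BA.

The next two results identify the exponent.

**Theorem 2.** *Let $d=2$ and $p\in(0,1]$, and let the background have exponent $1$. Almost surely, for all large $N$,*

$$\frac{N}{(\log N)^{32}}\le R_g(N)\le L_N\le N. \tag{4}$$

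*Thus $D=1$ for BA-MF at every $p>0$, and for pure MF growth.*

**Theorem 3.** *Let $d=2$ and $p\in(0,1]$, and let the background have exponent $1/2$. With positive probability, (4) holds for all large $N$. Consequently, for DLA-MF at every $p>0$,*

$$\lim_{N\to\infty}\frac{\log N}{\log\langle R_g(N)\rangle}=1,$$

*where the brackets denote the ensemble average.*

In particular, if DLA-MF has a non-random dimension, as equation (1) presupposes, that dimension is one. The continuous radius-of-gyration curves of Ref. [3] therefore describe effective exponents in a finite-size crossover, and the asymptotic dimension has no threshold at positive $p$.

### Universality

The limit $D=1$ depends neither on $p$ nor on the details of the background. Theorem 2 also covers Eden growth on the outer perimeter. Theorem 3 covers any mixture of Eden, BA and DLA rules, even one chosen according to the history of the cluster.

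The reason is as follows. On average, a hit moves the tips of the cluster along the gradient of $W$, which is a convex function of their positions. Gradient ascent of a convex function never slows down [10]. Growth can therefore become sublinear only if tips multiply. Burdzy observed that an isolated obtuse corner does not split under MF dynamics [6], while a sharp corner collects many hits and advances quickly. The proof turns this alternative into estimates that survive the fluctuations and the background particles.

### Conclusions

Any positive fraction of long-range attraction changes the growth exponent. In the plane it drives the dimension to one, almost surely for BA-MF and in the ensemble average for DLA-MF.

Some questions remain open. For DLA-MF our almost-sure bound is only $D\le3/2$. The logarithm in (4) has not been optimized, and we do not prove strictly linear growth. We make no claim about correlation exponents measured at fixed short distances, or about the dielectric breakdown transition.

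## Methods

### Aggregation dynamics

An incoming centre stops on the union $E$ of the closed unit discs centred at the particles. This set is connected and has diameter at least $L_t$.

By Crofton's formula, the lines meeting one disc have measure $2\pi$ and those meeting $E$ have measure at least $2L_t$. This gives (2) with $\gamma=1$ for BA. The same ratio bounds Eden growth, which is uniform on the outer boundary of $E$. Beurling's estimate [11] states that, for a connected compact planar set $E$, the harmonic measure from infinity of its part inside a unit disc is at most $C(\operatorname{diam}E)^{-1/2}$. This gives $\gamma=1/2$ for DLA.

We will repeatedly use the following bound, conditionally on the past, to form exponential supermartingales. For a random variable $v\in[0,1]$ and $0<\lambda\le1$,

$$\langle e^{-\lambda v}\rangle\le e^{-(\lambda-\lambda^2/2)\langle v\rangle}. \tag{5}$$

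### Growth under an arbitrary background

Let $y(\theta)$ be the extreme particle in direction $\theta$. Call a set of directions a *cell* if any two of its members satisfy $|\varphi-\theta|\le1/4$ and $(y(\varphi)-y(\theta))\cdot(\varphi-\theta)\le1/4$. Since $(y(\varphi)-y(\theta))\cdot\theta\le0$, a hit in a cell raises $h$ throughout the cell by at least $\theta\cdot\varphi-1/4\ge1/2$. If there are $n$ disjoint cells of total measure $\alpha$, the Cauchy–Schwarz inequality gives

$$\langle W_{t+1}-W_t\mid\text{past}\rangle\ge \frac{p\,\alpha^2}{2n}. \tag{6}$$

To find cells we use the covering device of Dudley and of Bronshtein and Ivanov [12]. Put $\ell=\max(L_t,16)$. The points $y(\theta)+\ell\theta$ lie on a convex surface of diameter at most $3\ell$. This surface can be cut into $C\ell^{(d-1)/2}$ pieces of diameter at most $\sqrt\ell$. Within one piece, the vectors $u=y(\varphi)-y(\theta)$ and $v=\ell(\varphi-\theta)$ satisfy $u\cdot v\ge0$ and $|u+v|^2\le\ell$. Hence $|v|^2\le\ell$ and $4u\cdot v\le\ell$, so each piece defines a cell.

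As long as $W_t\le A$, with $A\ge1$, the mean gain (6) is thus at least $cpA^{-(d-1)/2}$. By (5),

$$\Pr(W_N\le A)\le\exp\big(A-cpNA^{-(d-1)/2}\big).$$

Taking for $A$ a small multiple of $(pN)^{2/(d+1)}$ proves the first part of (3).

For the second part, fix finitely many spherical caps such that every cap of angular radius $\pi/3$ contains one of them. Except with probability $Ce^{-cpN}$, each receives at least $cpN$ hits during $(N/2,N]$. Let $\bar x$ be the centre of mass at time $N$. Some particle $z$ present at time $\lfloor N/2\rfloor$ has $|z-\bar x|\ge L_{\lfloor N/2\rfloor}/2$. Every later hit with direction within $\pi/3$ of $z-\bar x$ satisfies

$$|x_t-\bar x|\ge(z-\bar x)\cdot\theta_t\ge L_{\lfloor N/2\rfloor}/4.$$

This proves (3), and the Borel–Cantelli lemma completes Theorem 1. ∎

### Sharp and calm times

From now on $d=2$ and $N$ is a large power of two. Constants may depend on $p$ and on the constant in (2). We work in the *epoch* $[N/2,4N]$, conditionally on the past at time $N/2$. Let $b$ be a bound for the probability in (2) throughout the epoch, and set

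$$Y=\lceil\log^2N\rceil,\qquad\tau=\lfloor1/(100b)\rfloor.$$

The value of $b$, and that of a length $r\ge25Y$, will be taken from Table I below. We write $\angle(\theta,\varphi)\in[0,\pi]$ for the angle between two directions.

For $q\in K_t$ define

$$g_t(q,\varphi)=h_t(\varphi)-q\cdot\varphi,\qquad\delta_t(q)=\min_\varphi g_t(q,\varphi).$$

The *depth* $\delta_t(q)$ vanishes at the vertices of $K_t$. It is nondecreasing in $t$ and 1-Lipschitz in $q$. A hit *buries* $q$ if it increases the depth of $q$ by at least $1/2$.

A time $t$ is *sharp* if some $q\in K_t$ has $g_t(q,\cdot)\le r$ in two directions more than $1/(4r)$ apart. Otherwise it is *calm*. A time window is calm if all its integer times, including its endpoints, are calm.

**Lemma 1.** *If time $m-1$ is calm, a hit at time $m$ buries every $q\in K_{m-1}$ with $|q-y_m|\le r-1$.*

*Proof.* We have $\delta:=\delta_{m-1}(q)\le g_{m-1}(q,\theta_m)\le r-1$. In directions with $g_{m-1}(q,\varphi)>r$ there is nothing to prove. Any other $\varphi$ is within $1/(4r)$ of $\theta_m$, so $g_m(q,\varphi)\ge(x_m-q)\cdot\varphi\ge\delta+1-1/4$. ∎

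A *line* $X$ is a chain of particles starting at the seed, each the parent of the next. Its *tip* $X(t)$ is its last particle present at time $t$. The depth of the tip is zero both before and after a hit belonging to $X$. It can decrease only at a background step of $X$, and then by at most one. This gives a counting rule.

**(R)** *If $X(t)$ is a vertex of $K_t$, then in any interval ending at $t$ the number of hits outside $X$ that bury its tip is at most twice the number of its background steps.*

### Typical events

Put

$$T_\sharp=\lceil Y^{13}r^{5/2}\rceil,\qquad s_\sharp=1/T_\sharp.$$

For a window $(t_0,t_1]$ of length $\Delta$, write $f_t=h_t-h_{t_0}$ and $F_t=W_t-W_{t_0}$. With probability at least $1-N^{-10}$, the following four statements hold throughout the epoch, for all $\varepsilon\in[1/N,1]$.

**(E1)** *In any window, the number of hits with direction in any arc of normalized measure $\alpha$ differs from $p\alpha\Delta$ by at most $\varepsilon p\alpha\Delta+CY/\varepsilon$.*

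This is Bernstein's inequality, with a union bound over windows and over arcs whose endpoints lie on a grid of spacing $1/N$.

**(E2)** *In any window, $\sum_{\text{hits }m}f_{m-1}(\theta_m)\ge(1-\varepsilon)p\sum_mF_{m-1}-CY\Delta/\varepsilon$.*

This follows from (5), because $0\le f_{m-1}\le\Delta$, with a union bound over windows and dyadic values of $\varepsilon$.

**(E3)** *After any sharp time, $W$ increases by at least $Y^8$ within $T_\sharp$ steps.*

Let $t_0$ be sharp, with the two directions at polar angles $\pm u/2$, where $1/(4r)<u\le\pi$. Write $g=g_{t_0}(q,\cdot)$ as a function of the polar angle. The measure $\mu_t=h_t+h_t''$ gives the length of the part of $\partial K_t$ whose normals lie in a given arc. Integration by parts yields

$$\int_{-u/2}^{u/2}\sin(u/2-|\varphi|)\,d\mu_{t_0}=g(u/2)+g(-u/2)-2\cos(u/2)\,g(0)\le2r.$$

Hence $\mu_{t_0}(J)\le Cr^2$ for the arc $J=\{|\varphi|\le1/(16r)\}$. Test $\mu_t-\mu_{t_0}=f_t+f_t''$ against a smooth bump supported in $J$ and equal to one on its middle half $J'$. Since $f_t\ge0$, this gives $\mu_t(J')\le Cr^2(1+F_t)$.

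Cut $J'$ at $k$ equally spaced points and at $k$ quantiles of $\mu_t$. For $k=\lceil C\sqrt{r(1+F_t)}\,\rceil$ the resulting open arcs are cells. By (6), the mean gain per step is at least $cr^{-5/2}Y^{-4}$ while $F_t\le Y^8$. By (5), the probability of failure is at most $\exp(Y^8-cY^9)$ for each $t_0$.

**(E4)** *In a calm window of length $\Delta$, every line has at most $B(\Delta)=2Y\lceil\Delta/\tau\rceil$ background steps.*

We adapt Kesten's path counting [7]. The *strand* of a particle consists of its first MF child, the first MF child of that child, and so on. A *relay* is a sequence of background particles $z_1,\dots,z_Y$, born in this order within a time $\tau$, such that the parent of $z_{i+1}$ is either $z_i$ or one of the $3Y$ most recent particles in the strand of $z_i$. Summing over birth times, the probability that the epoch contains a relay is at most

$$4N\,\frac{[(3Y+1)b\tau]^{Y-1}}{(Y-1)!}\le N^{-20}.$$

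Suppose there is none, and follow a line through a calm window of length $\tau$. By Lemma 1, no particle is the parent of two hits in this window. So between consecutive background steps $z_i$ and $z_{i+1}$ the line follows the strand of $z_i$.

Fewer than $Y$ background steps occur before the relay condition first fails. When it fails, the parent of $z_{i+1}$ has been buried by the next $3Y$ hits of the strand and has depth at least $3Y/2$. The line then needs at least $3Y/2$ consecutive background steps before it can contain another hit. Any $Y$ consecutive background steps would form a relay, so fewer than $Y$ steps remain in the window. This proves (E4).

The rest of the analysis of an epoch is deterministic and assumes (E1)–(E4).

### Absence of tip splitting

Let a line $X$ have hits at times $t'<t''$. Given $w$, call a vertex of $K_t$ *close* if it is joined to $X(t)$ by at most $w$ bonds. We say that $X$ is *$w$-simple* on $[t',t'']$ if the following hold at every time $t$ of this interval.

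- **(i)** Every vertex descending from $X(t')$, including $X(t')$ itself, is close.
- **(ii)** Close vertices $y,y'$ with outer normals $\theta,\varphi$ satisfy $\max(r,|y-y'|)\,\angle(\theta,\varphi)\le1/4$.
- **(iii)** Every normal of a close vertex is within angle $1/20$ of the direction of the latest hit of $X$.
- **(iv)** A hit at time $t+1\le t''$ on a close vertex buries all points of $K_t$ within distance $2w$ of that vertex.

**Lemma 2.** *Consider a calm window of length $\Delta$, and put $B=B(\Delta)$ and $w=6B$. Every line is $w$-simple from its $H$-th hit in the window to any of its later hits in the window, in each of these cases:*

*(a) $2w<r$, with $H=1$;*

*(b) $b=N^{-0.49}$, $r=25Y$ and $\Delta\le N^{0.97}$, with some $H\le1+C\omega\Delta$, where $\omega=N^{-0.1}$.*

Only part (a) is needed for Theorem 2.

*Proof.* We first show that (iv) before time $t$ implies (i) at time $t$. Let $Z$ be the line ending at a vertex of $K_t$ that descends from $X(t')$. While the tips of $X$ and $Z$ are within $w$ bonds, a hit belonging to only one of the lines buries the tip of the other. Both $Z(t)$ and $X(t'')$ are vertices, so (R) allows at most $4B$ such hits. There are at most $2B$ background steps. The number of bonds between the tips therefore never exceeds $6B=w$.

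In case (a), property (iv) is Lemma 1. Property (ii) follows from calmness, because $g_t(y,\theta)=0$ and $g_t(y,\varphi)\le|y-y'|\le r$. For (iii), let $m$ be the time of the latest hit of $X$, and let $y$ be close with normal $\varphi$. Then

$$g_{m-1}(y_m,\varphi)\le g_t(y_m,\varphi)\le|y-y_m|\le w+B+1\le2w, \tag{7}$$

and calmness at time $m-1$ gives (iii).

In case (b), windows with $\Delta\le\tau$ are covered by (a). Put $\Delta_0=\tau$, $\Delta_1=\lfloor N^{3/4}\rfloor$ and $\Delta_2=N^{0.97}$. Suppose that $\Delta_j<\Delta\le\Delta_{j+1}$, with $j=0$ or $1$, and set

$$n=\lceil\omega\Delta_j\rceil,\qquad G=\omega^2\Delta_j/500.$$

For $j=0$ we have $w\lesssim YN^{0.26}$, $G\asymp N^{0.29}$ and $n\asymp N^{0.39}$. For $j=1$ we have $w\lesssim YN^{0.48}$, $G\asymp N^{0.55}$ and $n\asymp N^{0.65}$. In both cases

$$Y^3w\ll\min(G,n,\tau).$$

*Claim.* Suppose $X$ is $w_0$-simple, for some $w_0\le w$, on a subinterval $[u_0,u_3]$ of length at most $\Delta_j$. Suppose that $u_0<u_1<u_2<u_3$ are times of hits of $X$, spaced $n$ hits apart. Then $X$ is $w$-simple from $u_2$ to any of its later hits in the window.

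The claim implies (b), first for $j=0$ and then for $j=1$. Cut the window into $\lceil\Delta/\Delta_j\rceil$ pieces of length at most $\Delta_j$. In each piece a line is simple after $O(n)$ hits, by the case already proved. Among its first $Cn\lceil\Delta/\Delta_j\rceil=O(\omega\Delta)$ hits, enough fall in one piece for the claim to apply. We now prove the claim.

*Step 1: distinct lines separate.* Let $I$ be $(u_0,u_1]$ or $(u_2,u_3]$. Let $Z$ be a line sharing no step with $X$ from the start of $I$ onwards. We show that $\xi=X(t)-Z(t)$ satisfies $|\xi|\ge G$ from the end of $I$ to the end of the window.

The parent of a hit is extreme in its direction $\theta$. A hit of either line therefore increases $|\xi|^2$ by at least $1$, and $|\xi|$ by at least $|\xi\cdot\theta|/|\xi|$. Let $n'\ge n$ be the number of these hits in $I$. Put $\omega'=\omega/100$ and $\ell=AY/\omega'$, with $A$ a large fixed integer.

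The quantity $\min(|\xi|,\ell+1)^2$ loses at most $2(\ell+1)$ per background step. So at most $(\ell+1)^2+4B(\ell+1)\le n/4$ hits occur while $|\xi|\le\ell$.

Cut the steps of the two lines in $I$, at most $2n'$ in number, into runs of $AY$ consecutive steps. In a run where $|\xi|$ exceeds $\ell$ at some moment, $\xi$ stays within angle $2\omega'$ of its initial direction. The hits of that run with $|\xi\cdot\theta|\le\omega'|\xi|$ thus lie in two arcs of total measure at most $3\omega'$. By (E1), their number over all such runs is at most

$$6\omega'\Delta_j+CY\Big(\frac{2n'}{AY}+1\Big)\le\frac{n'}4.$$

At least $n'/2$ hits remain, and each adds $\omega'$ or more to $|\xi|$. Hence $|\xi|\ge\omega'n/2-2B\ge G$.

*Step 2: a gap around the tip.* For $t\in[u_1,u_3]$, a vertex descending from $X(u_0)$ is within $w_0$ bonds of the tip. Any other vertex is at distance at least $G$, by Step 1. So the close vertices are the same for $w$ and $w_0$, and (ii) and (iii) hold on $[u_1,u_3]$.

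We proceed by induction on $t\ge u_2$, with $t'=u_2$, assuming (i)–(iv) before $t$. Then (i) holds at $t$. For $t\ge u_3$, Step 1 applies to every vertex not descending from $X(u_2)$. Thus, at all times in $[u_1,t]$, every vertex is either close or at distance at least $G$ from the tip.

Consider such a time at which (ii) is known, and a close vertex $y$ with normal $\theta$. Turn from $\theta$ towards a direction $\varphi$ along the shorter arc. Let $\beta$ be the first direction, in this sense of rotation, in which a vertex that is not close becomes extreme. By (ii), $\angle(\theta,\beta)\le1/(4r)$. The edge with normal $\beta$ starts at a close vertex $y'$ and has length at least $G/2$. If $\varphi$ lies beyond $\beta$ by an angle $v$, then

$$h(\varphi)\ge y'\cdot\varphi+\tfrac12G\sin v. \tag{8}$$

In particular,

$$g(y,\varphi)\ge G/100\qquad\text{whenever }1/20\le\angle(\theta,\varphi)\le3\pi/4. \tag{9}$$

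*Step 3: property (iii).* Let $m\in[u_2,t]$ be the time of the latest hit of $X$. Put $M=1000w$, and let $m_0<\dots<m_M=m$ be the times of its last $M+1$ hits. All of them are later than $u_1$. We have

$$g_{m_0-1}(y_{m_0},\theta_{m_i})\le|y_{m_i}-y_{m_0}|\le M+B<G/100.$$

By (9), no angle $\angle(\theta_{m_0},\theta_{m_i})$ lies in $[1/20,3\pi/4]$. Consecutive directions differ by at most $1/20$, by (iii) at earlier times. Hence all the $\theta_{m_i}$ are within $1/20$ of $\theta_{m_0}$, and within $1/10$ of $\theta_m$. Summing the steps between $y_{m_0}$ and $y_m$ gives

$$(y_{m_0}-y_m)\cdot\varphi\ge M\cos(\pi/3+1/10)-B\ge300w\qquad\text{if }\angle(\theta_m,\varphi)\ge2\pi/3. \tag{10}$$

Now (9) at time $m-1$, together with (10), shows that $g_{m-1}(y_m,\varphi)>2w$ whenever $\angle(\theta_m,\varphi)\ge1/20$. In view of (7), this proves (iii).

*Step 4: property (ii).* We may assume $t>u_3$. If $|y-y'|\le r$, calmness suffices. Suppose then that $|y-y'|>r$ and that (ii) fails. The angle $u=\angle(\theta,\varphi)$ exceeds $1/(8w)$, and it is at most $1/10$ by (iii).

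Let $Z,Z'$ be the lines ending at $y,y'$, and let $I=(t-Y^2w,t]$. This interval lies after $u_2$ and is shorter than $\tau$, so every line has at most $2Y$ background steps in it. The tips of $Z$ and $Z'$ stay within $w$ bonds of the tip of $X$. By (iv) and (R), at most $4Y$ hits on close vertices during $I$ lie outside $Z$, and at most $4Y$ lie outside $Z'$.

It follows that at most $12Y<r$ steps in $I$ belong to exactly one of $Z,Z'$. Since $|y-y'|>r$, the two lines had separated before $I$. Therefore $I$ contains at most $8Y$ hits on close vertices, and the tip of $Z$ moves by at most $6Y$ during $I$.

On the other hand, by (E1), at least $cY^2$ hits in $I$ have direction $\psi$ in the middle third of the arc from $\theta$ to $\varphi$. The parent $z$ of such a hit satisfies

$$(z-y)\cdot\theta\le0,\qquad(z-y)\cdot\varphi\le(y'-y)\cdot\varphi\le2wu,\qquad(z-y)\cdot\psi\ge-6Y.$$

These three half-planes confine $z$ to within $C(w+Y/u)\le CYw\ll G$ of $y$. By Step 2, $z$ was close when it was hit. This contradicts the bound $8Y$.

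*Step 5: property (iv).* Let the close vertex $y$ be hit in direction $\theta$. Let $q\in K_t$ satisfy $|q-y|\le2w$, and put $\delta=\delta_t(q)\le2w$. With $\beta$ and $v$ as in Step 2, we check that $g_{t+1}(q,\varphi)\ge\delta+1/2$ for every $\varphi$.

- If $\varphi$ lies between $\theta$ and $\beta$, then (ii) gives $g_t(y,\varphi)\le1/4$. Hence $(y+\theta-q)\cdot\varphi\ge\delta+0.7$.
- If $0<v\le1/(20w)$, the previous bound at $\beta$ gives $(y+\theta-q)\cdot\varphi\ge\delta+0.7-3wv\ge\delta+1/2$.
- If $1/(20w)\le v\le3\pi/4$, then (8) gives $g_t(q,\varphi)\ge\delta-4wv+0.15\,Gv\ge\delta+1$.
- If $\angle(\theta,\varphi)\ge3\pi/4$, then (iii) and (10) give $g_t(q,\varphi)\ge300w-4w\ge\delta+1$.

This closes the induction. ∎

### Approximate convexity of the mean width

In case (a), let $r$ be a multiple of $25Y$, and put $\Delta_*=\tau r/(25Y)$ and $\kappa=Yb$. In case (b), put $\Delta_*=N^{0.97}$ and $\kappa=\omega$. In both cases Lemma 2 applies to all calm windows of length $\Delta\le\Delta_*$, and $H+B\le C(Y+\kappa\Delta)$.

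We interpolate $W$ linearly between integer times. The next lemma is an approximate form of the Hermite–Hadamard inequality for convex functions.

**Lemma 3.** *For a calm window $[t,t+\Delta]$ with $\Delta\le\Delta_*$, and for $3/N\le\varepsilon\le1/4$,*

$$\int_0^1(2x-1+\varepsilon)\,W'(t+\Delta x)\,dx\ge-C\Big(\frac{Y}{\varepsilon\Delta}+\kappa\Big). \tag{11}$$

*Proof.* Rounding the endpoints changes the left side by $O(1/\Delta)$, so take an integer window $(t_0,t_1]$. We first prove

$$\sum_{\text{hits }m}\big[f_{t_1}(\theta_m)-2f_{m-1}(\theta_m)\big]\ge-C(H+B)\Delta. \tag{12}$$

Each term is at least $-f_{m-1}(\theta_m)$. Moreover, $f_{m-1}(\theta_m)$ is at most the number of steps made in the window by the line ending at $y_m$. So a hit that is among the first $H$ of its own line in the window contributes at least $-(H+B)$.

Group the other hits according to the particle $z$ placed by the $H$-th hit of their line. Fix a group, and let $X$ be the line of its latest member. Let $\vartheta_1,\dots,\vartheta_k$ be the directions of the hits of $X$ after $z$, and put $U_i=\vartheta_1+\dots+\vartheta_i$.

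By (i), (iv) and (R), at most $2B$ members of the group lie outside $X$. Each contributes at least $-(k+H+B+w)$.

The $i$-th member on $X$ has its parent within $B$ of $z+U_{i-1}$. The last particle of $X$ is within $B$ of $z+U_k$, and $z$ is within $H+B$ of $K_{t_0}$. The term of this member equals $(h_{t_1}+h_{t_0}-2h_{m-1})(\vartheta_i)$, so it is at least $(U_k-2U_{i-1})\cdot\vartheta_i-(H+4B)$. Finally,

$$\sum_{i=1}^k(U_k-2U_{i-1})\cdot\vartheta_i=|U_k|^2-\big(|U_k|^2-k\big)\ge0.$$

The whole group therefore contributes at least $-C(H+B)$ times its size. This proves (12).

Next, write

$$f_{t_1}=\sum_{m}\int_0^1\mathbf 1\{h_m-h_{m-1}>u\}\,du.$$

Each set here is an intersection of arcs no longer than a half circle, and is thus an arc. Applying (E1) to these arcs gives

$$\sum_{\text{hits }m}f_{t_1}(\theta_m)\le(1+\varepsilon)p\Delta F_{t_1}+CY\Delta/\varepsilon.$$

Combine this with (12) and (E2), using $\varepsilon/3$ in place of $\varepsilon$. The result is

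$$(1+\varepsilon)F_{t_1}-\frac2\Delta\sum_mF_{m-1}\ge-C(Y/\varepsilon+\kappa\Delta).$$

The left side is $\Delta$ times the integral in (11), up to $O(1)$. ∎

To use this inequality, define a smoothed growth speed

$$\sigma_\Delta(t)=\int_0^1\rho(x)\,W'(t+\Delta x)\,dx,\qquad\rho(x)=6x(1-x)\big[1+\varepsilon(2x-1)\big].$$

The kernel $\rho$ is a unimodal probability density. It is at most $2$, and at least $1$ on $[1/3,2/3]$. It satisfies

$$-\rho'(x)/6=2x-1+\varepsilon-6\varepsilon x(1-x).$$

Since $\sigma_\Delta'(t)=-\Delta^{-1}\int\rho'(x)W'(t+\Delta x)\,dx$, Lemma 3 gives, on calm windows,

$$\sigma_\Delta'\ge-\frac C\Delta\Big(\varepsilon\sigma_\Delta+\frac Y{\varepsilon\Delta}+\kappa\Big).$$

Thus, if $\sigma_\Delta(t)\ge s$ and $[t,t+T+\Delta]$ is calm,

$$\sigma_\Delta\ge s-C\,\frac T\Delta\Big(\varepsilon s+\frac Y{\varepsilon\Delta}+\kappa\Big)\quad\text{on }[t,t+T]. \tag{13}$$

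We also need two properties of the smoothing. Integrating in time shows that

$$\sigma_\Delta\ge s\text{ on }[t',t''-\Delta]\quad\Longrightarrow\quad W_{t''}-W_{t'}\ge s\,(t''-t'-\Delta). \tag{14}$$

Applying (14) to each superlevel interval of the kernel at a larger scale $\Delta'$ shows that

$$\sigma_\Delta\ge s\text{ on }[t,t+\Delta'-\Delta]\quad\Longrightarrow\quad\sigma_{\Delta'}(t)\ge s\,(1-2\Delta/\Delta'). \tag{15}$$

The two scales in (15) may use different values of $\varepsilon$.

### Evaluating the fractal dimension

Suppose that $W_{N/2}\ge c_0N^{1-a}$, for a fixed $c_0>0$. By (2), we may then use the parameters in the corresponding row of Table I.

**Table I. Parameters of an epoch.** Constants and powers of $Y$ are omitted in the last three columns. The first three rows use case (a) of Lemma 2 and the last uses case (b).

| $\gamma$ | $a$ | $b$ | $r/(25Y)$ | $\Delta_*$ | $s_\sharp$ | $\lambda$ |
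|---|---|---|---|---|---|---|
| $1$ | $1/3$ | $CN^{-2/3}$ | $\lceil N^{0.12}\rceil$ | $N^{2/3+0.12}$ | $N^{-0.3}$ | $N^{-0.355}$ |
| $1$ | $0.31$ | $CN^{-0.69}$ | $\lceil N^{0.09}\rceil$ | $N^{0.78}$ | $N^{-0.225}$ | $N^{-0.335}$ |
| $1$ | $0.23$ | $CN^{-0.77}$ | $1$ | $N^{0.77}$ | $1$ | $N^{-0.305}$ |
| $1/2$ | $0.01$ | $N^{-0.49}$ | $1$ | $N^{0.97}$ | $1$ | $N^{-0.07}$ |

Here $\nu=0.005$ and $\lambda=YN^{2+\nu}\Delta_*^{-3}+\kappa N/\Delta_*$. Every row satisfies

$$3YT_\sharp\le\Delta_*\le N^{1-\nu},\qquad\kappa\le N^{-a}\le s_\sharp,\qquad\lambda\le N^{-a-\nu}.$$

At the scale $\Delta_*$ we take $\varepsilon=\Delta_*N^{-1-\nu}$, and at smaller scales $\varepsilon=Y^{-3}$. By (13), once $\sigma_{\Delta_*}\ge s$, we have

$$\sigma_{\Delta_*}\ge(1-CN^{-\nu})\,s-CN^{-a-\nu} \tag{16}$$

for as long as the windows remain calm and inside the epoch.

**Lemma 4.** *Suppose a sharp time is followed by a calm stretch of length $T\ge9T_\sharp$. Then, for $t'<t''$ in that stretch,*

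$$W_{t''}-W_{t'}\ge10s_\sharp\big(t''-t'-\min(T/2,\Delta_*)\big).$$

*Moreover, $W_{4N}-W_t\ge s_\sharp(4N-t-11T_\sharp)$ for every sharp time $t$.*

*Proof.* Let the stretch begin at $t_1$. By (E3) and the pigeonhole principle, $W$ gains at least $Y^7$ on some interval $[t_1+2^i,t_1+2^{i+1}]$ with $2^i\le T_\sharp$. For $\Delta=3\cdot2^i$ this gives

$$\sigma_\Delta(t_1)\ge s:=Y^7/\Delta\ge Y^7s_\sharp/3.$$

Choose increasing scales from $\Delta$ to $\Delta_*$, with consecutive ratios in $[Y,Y^2]$. Pass from each scale to the next by (13) and (15), stopping at the last scale that does not exceed $T/2$. Each passage loses at most

$$CY^2\big(Y^{-3}s+Y^4/\Delta+\kappa\big)+2s/Y\le Cs/Y.$$

There are at most $\log N\le\sqrt Y$ passages, so the total loss is $o(s)$.

If the final scale is below $\Delta_*$, then $T$ is at most $2Y^2$ times that scale, and one more use of (13) covers the stretch. Otherwise (16) covers it. In both cases the smoothed speed stays above $10s_\sharp$, and (14) gives the first assertion.

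For the second assertion, start at a sharp time $t\le4N-11T_\sharp$. If $[t+T_\sharp,t+11T_\sharp]$ contains a sharp time, move to it. By (E3), the gain is at least $Y^8$, which exceeds $s_\sharp$ times the elapsed time. Otherwise the last sharp time before $t+T_\sharp$ is followed by a calm stretch of length $T\ge10T_\sharp$. Move to the next sharp time, or to $4N$ if there is none. The gain is at least $5s_\sharp T$, which again exceeds $s_\sharp$ times the elapsed time. Iterating proves the assertion. ∎

Let $S(N)=(W_{2N}-W_N)/N$ be the mean speed over one doubling of the mass.

**Lemma 5.** *Fix $c_1\in(0,1]$. If $S(N)\ge c_1N^{-a}$, then*

$$S(2N)\ge(1-N^{-\nu/2})\min\{S(N),s_\sharp\}. \tag{17}$$

*If $[N/2,2N]$ contains a sharp time, then $S(2N)\ge(1-N^{-\nu/2})s_\sharp$, whatever the value of $S(N)$.*

*Proof.* Let $t_\sharp$ be the first sharp time in $[2N,4N]$, or $4N$ if there is none. By Lemma 4, the gain after $t_\sharp$ is at least $s_\sharp(4N-t_\sharp-11T_\sharp)$.

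Suppose that $[N/2,2N]$ contains a sharp time, and consider the calm stretch following the last one. Lemma 4 gives $W_{t_\sharp}-W_{2N}\ge s_\sharp(t_\sharp-2N-2\Delta_*)$. If the stretch is shorter than $9T_\sharp$, this bound is trivial.

Suppose instead that $[N/2,2N]$ is calm. Since $\int_{N-\Delta_*}^{2N}\sigma_{\Delta_*}(t)\,dt\ge W_{2N}-W_N$, some $t\in[N-\Delta_*,2N]$ has $\sigma_{\Delta_*}(t)\ge(1-N^{-\nu})S(N)$. Then (16) and (14) give

$$W_{t_\sharp}-W_{2N}\ge(1-CN^{-\nu})\,S(N)\,(t_\sharp-2N-2\Delta_*).$$

In each case, adding the gains before and after $t_\sharp$ proves the lemma. ∎

*Proof of Theorem 2.* Take one of the first three rows of Table I. Suppose that, almost surely, $W_{N/2}\ge c_0N^{1-a}$ for all large dyadic $N$. By the Borel–Cantelli lemma, (E1)–(E4) then hold in all late epochs. Also, for small enough $c_1$, we have $S(N)\ge c_1N^{-a}$ for infinitely many dyadic $N$, since otherwise summation would contradict the bound on $W$.

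Start from a large such value $N_1$. Inequality (17) preserves the condition $S(N)\ge c_1N^{-a}$, so it can be iterated. The product of the factors $1-N^{-\nu/2}$ over dyadic $N\ge N_1$ exceeds $1/2$, and $s_\sharp$ decreases to zero with $N$. Hence

$$S(N)\ge s_\sharp/2\quad\text{for all large dyadic }N. \tag{18}$$

Theorem 1 supplies the hypothesis for $a=1/3$. Then (18) supplies it for $a=0.31$, and a second application supplies it for $a=0.23$. In the third row $s_\sharp\asymp Y^{-31/2}\asymp(\log N)^{-31}$. Since $W$ is nondecreasing, we obtain $L_N\ge cN(\log N)^{-31}$ for all large integers $N$. The second inequality in (3) now gives the lower bound in (4). The upper bounds are immediate. ∎

*Proof of Theorem 3.* Use the last row of Table I, and fix a large dyadic $N_0$. With positive probability, the first $N_0/2$ arrivals are all hits with directions within $1/N_0$ of a fixed vector. They form a needle of length at least $N_0/3$ and width at most one. The time $N_0/2$ is then sharp.

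Condition on this event. With probability at least $1-\sum N^{-10}>1/2$, where the sum is over dyadic $N\ge N_0$, (E1)–(E4) hold in every such epoch that starts with $W_{N/2}\ge N^{0.99}$.

The needle guarantees this starting condition for $N=N_0$, $2N_0$ and $4N_0$. The second part of Lemma 5 gives the initial bound on $S(2N_0)$. We then iterate (17), which keeps $S(N)\ge s_\sharp/2$. For $N\ge8N_0$ the starting condition follows inductively from $W_{N/2}\ge(N/4)S(N/4)$. Thus (18) holds with $s_\sharp\asymp(\log N)^{-31}$, and (4) follows as before.

Since this happens with positive probability, $cN(\log N)^{-32}\le\langle R_g(N)\rangle\le N$ for all large $N$. ∎
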